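# Permanent hyperchaos in a ring of unidirectionally coupled Duffing oscillators with time-dependent damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a ring of $N\ge3$ unidirectionally coupled Duffing oscillators has hyperchaotic solutions whenever the damping is weak and slowly varying. These solutions realize every binary itinerary, have at least $N-1$ positive Lyapunov exponents, and reach the largest possible order of amplitude. Three damping laws are then considered. For fixed damping and strong coupling, there is a compact hyperchaotic set of positive entropy. For damping proportional to time, no Lyapunov exponent is positive. For damping inversely proportional to time, hyperchaos has so far been observed numerically as a transient. We show that at every positive coupling strength it lasts forever on a continuum of solutions, whose amplitudes grow linearly. The proofs are analytical.

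## Introduction

The Duffing oscillator is a basic model of a nonlinear restoring force [1]. When several such oscillators drive one another in one direction around a ring, the coupling supplies energy and sustains motion without external forcing. This motion can be hyperchaotic, that is, chaotic with at least two positive Lyapunov exponents [2].

Rings with fixed damping have been studied extensively. Known phenomena include routes from rotating waves to hyperchaos [3,4], three-frequency tori in electronic circuits [5], and abrupt transitions to hyperchaos with extreme events [6]. The stability of periodic and quasiperiodic waves in nonreciprocal rings was analyzed recently [7].

Barba-Franco *et al.* [8] simulated a ring of three double-well oscillators with damping coefficients $0.4$, $t/4$ and $1/t$. In the last case they found two positive exponents for couplings above $0.056$. They described the motion as transient toroidal hyperchaos followed by divergence. To our knowledge, the evidence for chaos in these rings has been numerical or experimental only. For comparison, the proof of hyperchaos in the four-dimensional Rössler system is computer-assisted [9].

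Our method draws on several earlier ideas. The reduction of a nonlinear resonance to a pendulum is classical [10], and Sultanov used averaging to study resonances under decaying perturbations [11]. Baldi *et al.* turned the integers defining a resonance into a perturbation parameter in their proof of chaos for the Kirchhoff equation [12]. Energy growth along chaotic trajectories was established in other settings in [13,14].

In this Letter, we prove hyperchaos for every ring size $N\ge3$, including the larger rings proposed for study in [8]. We construct a resonance in which one link of the ring is exponentially weaker than the others. The strong links produce a horseshoe. The weak link adds one more unstable direction and makes the energy grow.

We first describe the model and state the main theorem. Then we construct a horseshoe for the averaged equations and transfer it to the ring. Finally, we treat the three damping laws.

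## Model

Consider
$$\ddot x_j+\alpha(t)\dot x_j+\omega_0^2x_j+\delta x_j^3+\sigma(x_j-x_{j-1})=0,\qquad j=1,\dots,N,\tag{1}$$
where $x_0=x_N$, $\delta,\sigma>0$, and the real constant $\omega_0^2$ may have either sign. In [8], $N=3$, $\omega_0^2=-0.25$ and $\delta=0.5$. Taking $\sqrt\sigma\,t$, $\sqrt{\delta/\sigma}\,x_j$ and $\alpha/\sqrt\sigma$ as the new time, coordinates and damping gives
$$\ddot x_j+\alpha(t)\dot x_j+kx_j+x_j^3=x_{j-1},\qquad k=1+\omega_0^2/\sigma.\tag{2}$$
We measure amplitudes by $a_j=(2\dot x_j^2+x_j^4)^{1/4}$. Lyapunov exponents are the lower exponential growth rates of the singular values of the fundamental matrix of the variational equation.

**Theorem 1.** *For each $N\ge3$ and $K>0$ there are $\alpha_*,\lambda,C>0$ with the following properties. Suppose that $|k|\le K$ and that $\alpha\in C^1[t_0,\infty)$ satisfies*
$$0\le\alpha\le\alpha_*,\qquad|\dot\alpha|\le\alpha_*.$$
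*Define $R$ by*
$$\dot R=1-\alpha R/3,\qquad R(t_0)=3/\alpha_*.\tag{3}$$

*(a) Every solution of eq. (2) exists for all $t\ge t_0$ and has $a_j=O(R)$.*

*(b) Every sequence $\mathbf s\in\{0,1\}^{\mathbb N}$ is the itinerary of a solution $x^{\mathbf s}$. Namely, the slow variables $Z$ defined below are sampled after every fixed number of crossings of a Poincaré section, and the $n$th sample lies in $U_{\mathbf s_n}$. Here $U_0,U_1$ are fixed disjoint compact sets. The times between samples lie in $[1/C,C]$, and different sequences give different solutions.*

*(c) Each $x^{\mathbf s}$ satisfies $R/C\le a_j\le CR$ for all $j$ and all $t\ge t_0$.*

*(d) Each $x^{\mathbf s}$ has at least $N-1$ Lyapunov exponents that are not smaller than $\lambda$.*

To prepare the proof, set $v_j=\dot x_j+\alpha x_j/3$. Then
$$\dot x_j=v_j-\tfrac\alpha3x_j,\qquad\dot v_j=-x_j^3-\tfrac{2\alpha}3v_j+f_j,\tag{4}$$
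where $f_j=x_{j-1}-(k-\dot\alpha/3-2\alpha^2/9)x_j$.

Let $u$ be the even solution of $u''+u^3=0$ with minimal period $2\pi$ and $u(0)>0$. It is a rescaled Jacobi function $\mathrm{cn}$ of modulus $1/\sqrt2$, so [15]
$$u(\theta)=\sum_lc_l\cos l\theta,\qquad c_l=2\sqrt2\,\operatorname{sech}(\pi l/2).$$
Throughout, sums over $l$ run over the positive odd integers. Put $b=u(0)^{-4}$. The substitution $x_j=\Omega_ju(\theta_j)$, $v_j=\Omega_j^2u'(\theta_j)$ turns eq. (4) into
$$\dot\Omega_j=-\frac\alpha3\Omega_j+\frac{b\,u'(\theta_j)f_j}{\Omega_j},\qquad\dot\theta_j=\Omega_j-\frac{b\,u(\theta_j)f_j}{\Omega_j^2}.\tag{5}$$

We work near a resonance $\Omega_1:\dots:\Omega_N=n_1:\dots:n_N$ with odd positive integers $n_j$. For the link from oscillator $j-1$ to oscillator $j$, define
$$L_j=\operatorname{lcm}(n_{j-1},n_j),\qquad A_j=L_j/n_{j-1},\qquad B_j=L_j/n_j,$$
$$\kappa_j=\frac{bB_j^3}{2A_j}c_{A_j}c_{B_j},\qquad S_j(\xi)=\sum_ll\,\frac{c_{lA_j}c_{lB_j}}{c_{A_j}c_{B_j}}\sin l\xi,\qquad g_j(\phi)=\frac{\kappa_j}{L_j}S_j(L_j\phi).\tag{6}$$
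Treating the angles as real numbers, put $\Theta=\theta_1/n_1$ and $\phi_j=\theta_{j-1}/n_{j-1}-\theta_j/n_j$. Thus $\phi_1=-\phi_2-\dots-\phi_N$.

**Lemma 1.** *There are variables $w_j=\Omega_j/n_j+O(1/\Omega_1)$ with the following property. Set $W=w_1$, $p_j=w_{j-1}-w_j$ and $Z=(\phi_j,p_j)_{j=2}^N$. For bounded $Z$ and large $W$,*
$$\dot Z=\mathcal F(Z)+O(\varrho),\qquad\dot W=g_1(\phi_1)-\tfrac\alpha3W+O(\varrho),\qquad\dot\Theta=W+O(\varrho),\tag{7}$$
*where $\varrho=1/W+\alpha+|\dot\alpha|$. The first derivatives of the remainders in $(Z,W,\Theta)$ are also $O(\varrho)$. The averaged system $\dot Z=\mathcal F(Z)$ is*
$$\dot\phi_j=p_j,\qquad\dot p_j=g_{j-1}(\phi_{j-1})-g_j(\phi_j),\qquad j=2,\dots,N.\tag{8}$$

*Proof.* Put $\hat w_j=\Omega_j/n_j$. By eq. (5), $\dot\theta_j/n_j=\hat w_j+O(1/W)$ and $\dot{\hat w}_j=-\alpha\hat w_j/3+\Phi_j+O(\varrho)$, where
$$\Phi_j=\frac b{n_j}u'(\theta_j)\Big[\frac{n_{j-1}}{n_j}u(\theta_{j-1})-ku(\theta_j)\Big].$$
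Average over $\Theta$ with the $\phi_j$ fixed. The term containing $k$ has zero mean. In the other term, only harmonic $lB_j$ of $\theta_j$ paired with harmonic $lA_j$ of $\theta_{j-1}$ contributes. The mean is therefore
$$\frac{bn_{j-1}}{2n_j^2}\sum_llB_jc_{lA_j}c_{lB_j}\sin(lL_j\phi_j)=g_j(\phi_j).$$

Let $Y_j$ be the zero-mean primitive of $\Phi_j-g_j$ in $\Theta$, and set $w_j=\hat w_j-Y_j/\hat w_1$. Differentiation gives $\dot w_j=-\alpha w_j/3+g_j+O(\varrho)$, and eq. (7) follows. All remainders are smooth functions of $(Z,\Theta,1/W,\alpha,\dot\alpha)$. They are periodic in $\Theta$ and vanish when the last three arguments vanish. This gives the derivative bounds. ∎

## Dynamics of the averaged system

Equation (8) contains none of the physical parameters. We can, however, choose the integers $n_j$.

**Proposition 1.** *For each $N\ge3$ there are odd $n_j$ such that an iterate $\mathcal P$ of a Poincaré map of eq. (8) has a compact hyperbolic set $\Lambda=\Lambda_0\sqcup\Lambda_1$ with $N-1$ unstable directions. This partition conjugates $\mathcal P|_\Lambda$ to the full shift on two symbols. Along the trajectory from any $z\in\Lambda$ to $\mathcal P(z)$,*
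$$\int g_1(\phi_1)\,dt>0.\tag{9}$$
*The diameter of $\Lambda$ can be made arbitrarily small.*

The proof has four steps.

### Step 1: choice of the resonance

Fix an odd integer $m$ and a number $\omega>0$, both to be specified in Step 3. Let $d$ be a large multiple of $2m(2m+1)$. Take $s\equiv1\pmod d$ and $r=s+d$. Then $m,2m+1,r,s$ are odd and pairwise coprime. Choose
$$n_1=(2m+1)r,\qquad n_2=mrs,\qquad n_3=\dots=n_N=s.$$
The links have the following data.

| $j$ | $L_j$ | $A_j$ | $B_j$ |
|---|---|---|---|
| $1$ | $(2m+1)rs$ | $(2m+1)r$ | $s$ |
| $2$ | $m(2m+1)rs$ | $ms$ | $2m+1$ |
| $3$ | $mrs$ | $1$ | $mr$ |
| $\ge4$ | $s$ | $1$ | $1$ |

If $d\to\infty$ and $d/s\to0$, eq. (6) gives $\kappa_2/\kappa_3\sim C_ms^{-4}e^{\pi md/2}$ with a constant $C_m>0$. We therefore choose $s$ within distance $d$ of $(C_m\omega^{-2}e^{\pi md/2})^{1/4}$. As $d\to\infty$,
$$\kappa_2/\kappa_3\to\omega^2,\qquad\kappa_3\to0,\qquad0<\epsilon:=m\kappa_1/\kappa_3\to0.$$
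The last limit holds because $\epsilon$ is at most a polynomial in $r,s$ times $e^{-\pi[(m+1)r+s]/2}$. Also $S_1,S_2,S_3\to\sin$ with all derivatives, since $c_{lA}/c_A\le2e^{-\pi(l-1)A/2}$.

Choose an integer $l_0$ such that $\beta=2\pi l_0/m-(N-3)\pi$ satisfies $|\beta-\pi/2|\le\pi/m$. Introduce
$$\eta=L_2\phi_2+2\pi l_0,\qquad\psi=L_3\phi_3,\qquad y_j=L_1(\phi_j-\pi/s)\quad(j\ge4).$$
From now on, primes on $\eta$ and $\psi$ denote derivatives in $\tau=\sqrt{\kappa_3}\,t$. With $\ell=1/(2m+1)$, eq. (8) gives
$$\eta''+\frac{\kappa_2}{\kappa_3}S_2(\eta)=\epsilon F_d,\qquad\psi''+S_3(\psi)=\ell\,\frac{\kappa_2}{\kappa_3}S_2(\eta),\tag{10}$$
where
$$F_d=S_1\Big(\beta-\frac{\eta+(2m+1)\psi}m-\sum_{j\ge4}y_j\Big)=\frac{L_1}{\kappa_1}g_1(\phi_1).\tag{11}$$
For $N=3$ this system is closed.

For $N>3$, use the time $t$ and the coordinates $(\eta,\eta',\psi,\psi',y,\dot y)$. As $d\to\infty$, the vector field converges with all derivatives on compact sets. In the limit the first four coordinates are constant, and
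$$\ddot y_j=\mu^2(y_j-y_{j-1}),\qquad y_3:=0,\qquad\mu^2=-\kappa_4S_4'(\pi)>0.$$
The manifold $y=\dot y=0$ consists of equilibria, with $N-3$ stable and $N-3$ unstable normal directions.

We use Fenichel's theorem [16]. A compact normally hyperbolic manifold of equilibria or fixed points persists under small smooth perturbations as a nearby locally invariant manifold. Its local stable and unstable manifolds and their fibres also persist.

Over any fixed ball in $(\eta,\eta',\psi,\psi')$, we thus obtain a normally hyperbolic graph that tends to $y=\dot y=0$ in $C^2$. On it, eq. (10) is closed. A hyperbolic set on this graph gains $N-3$ unstable directions in the full averaged system. It therefore suffices to find a horseshoe with two unstable directions for eq. (10).

### Step 2: the return map

As $d\to\infty$, eq. (10) tends in $C^2$ to
$$\eta''+\omega^2\sin\eta=0,\qquad\psi''+\sin\psi=-\ell\eta'',\tag{12}$$
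and $F_d$ tends to
$$F=\sin\big(\beta-[\eta+(2m+1)\psi]/m\big).$$
Take the section $\eta=0$, $\eta'<0$, with coordinates $z=(\psi,\psi')$ and $h=\eta'^2/2\in(0,2\omega^2)$. The energy balance for $\eta$ shows that the return map of eq. (10) has the exact form
$$(h,z)\mapsto\big(h+\epsilon G_d(h,z),\,P_d(h,z)\big),\qquad G_d=\int\eta'F_d\,d\tau,\tag{13}$$
where the integral is over one return.

On compact sets, $P_d\to P$ and $G_d\to G$ in $C^2$. Here $P(h,\cdot)$ is the period map of the forced pendulum in eq. (12), and $G=\int\eta'F\,d\tau$ over one period of that forcing.

### Step 3: a saddle orbit with repelling energy balance

**Lemma 2.** *There are $m,\omega,h_*$ such that, for $h$ near $h_*$, the map $P(h,\cdot)$ has a saddle periodic orbit $\{\zeta_n(h)\}$ with these properties:*

*(i) As a fixed point of the corresponding iterate, $\zeta_0(h_*)$ has a transverse homoclinic point.*

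*(ii) The sum $D(h)=\sum_nG(h,\zeta_n(h))$ over one period satisfies $D(h_*)=0<D'(h_*)$.*

*(iii) The integral of $F$ along this orbit is positive.*

*Proof.* The libration $\eta_h$ starting on the section has the expansion [15]
$$\eta_h'=-8\nu\sum_l\frac{q^{l/2}}{1+q^l}\cos l\nu\tau,\qquad\nu=\omega\big(1-4q+O(q^2)\big).$$
Here $q$ is the elliptic nome, which has a positive derivative in $h$. The unforced $\psi$-pendulum has separatrices $\pm\psi_0$, where $\psi_0=2\arcsin\tanh\tau$.

We begin with the integral
$$\Delta_0(h)=2\int_{-\infty}^\infty\eta_h'\,(\cos2\psi_0-1)\,d\tau,$$
which will be the limit of $D$. We have $1-\cos2\psi_0=8(\operatorname{sech}^2\tau-\operatorname{sech}^4\tau)$. The cosine transform of $\operatorname{sech}^2\tau$ is $\pi\xi/\sinh(\pi\xi/2)$, and that of $\operatorname{sech}^4\tau$ is $(4+\xi^2)/6$ times as large. Hence
$$I(\xi):=\int_{-\infty}^\infty(1-\cos2\psi_0)\cos\xi\tau\,d\tau=\frac{4\pi\xi(2-\xi^2)}{3\sinh(\pi\xi/2)},$$
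$$\Delta_0=16\nu\sqrt q\,H(\omega,q),\qquad H=\sum_l\frac{q^{(l-1)/2}}{1+q^l}I(l\nu).$$
The function $H$ is analytic near $(\omega,q)=(\sqrt2,0)$. At this point $H=0$ and, with $a=\pi/\sqrt2$,
$$\partial_\omega H=I'(\sqrt2)=-\frac{16\pi}{3\sinh a}\ne0,$$
$$\partial_qH=-4\sqrt2\,I'(\sqrt2)+I(3\sqrt2)=\frac{64\sqrt2\,\pi}3\Big(\frac1{\sinh a}-\frac3{\sinh3a}\Big)>0.$$
The implicit function theorem gives a zero of $H$ with small $q>0$ at which $\partial_qH>0$. Fix the corresponding $\omega$ and $h_0$. Then
$$\Delta_0(h_0)=0<\Delta_0'(h_0).\tag{14}$$
Below, $h$ ranges over a small interval around $h_0$.

For small $\ell$, the forced pendulum has unique periodic solutions near $\psi=\pm\pi$. They give saddle fixed points $e_\pm(h)$ of $P(h,\cdot)$. The function $\eta_h$ is even about a turning time. By uniqueness, so are these two solutions. Along them $\eta_h'F$ is odd about that time, and therefore
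$$G(h,e_\pm(h))\equiv0.\tag{15}$$

The Melnikov functions of the two separatrices are
$$\mp\int_{-\infty}^\infty\psi_0'(\tau-\tau_0)\,\eta_h''(\tau)\,d\tau=\mp16\pi\nu^2\sum_l\frac{l\,q^{l/2}}{1+q^l}\,\frac{\sin l\nu\tau_0}{\cosh(\pi l\nu/2)}.$$
All coefficients in the sum are positive, so $\tau_0=0$ is a simple zero. Melnikov's theorem [17] then gives, for small $\ell>0$, transverse heteroclinic orbits $(z_n^\pm(h))_{n\in\mathbb Z}$ from $e_\mp$ to $e_\pm$. They depend smoothly on $(h,\ell)$ and reduce to $\pm\psi_0$ at $\ell=0$.

The local stable and unstable manifolds depend smoothly on the parameters. Hence these orbits approach their limits exponentially fast, together with their $h$-derivatives, uniformly in small $\ell$. By eq. (15), the series
$$\Delta(h)=\sum_{n\in\mathbb Z}\big[G(h,z_n^+(h))+G(h,z_n^-(h))\big]$$
converges in $C^1$, uniformly for large $m$.

As $m\to\infty$, we have $\ell\to0$ and $F\to\cos2\psi$ with all derivatives on compact sets. Since $\eta_h'$ has zero mean over each period, termwise passage to the limit gives $\Delta\to\Delta_0$ in $C^1$. Fix $m$ so large that $\Delta$ has a zero with positive derivative near $h_0$, and that $F>1/2$ along the two periodic solutions.

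The transverse heteroclinic cycle is a compact hyperbolic set. Repeat periodically the list
$$z^+_{-M},\dots,z^+_{M-1},\;z^-_{-M},\dots,z^-_{M-1}.$$
This is a pseudo-orbit whose errors and their $h$-derivatives are $O(e^{-cM})$ for some $c>0$. By the shadowing lemma [18], it lies within $O(e^{-cM})$ of a unique orbit $\zeta_n(h)$. This orbit is a saddle of period $4M$.

The $h$-derivative of the orbit satisfies
$$\partial_h\zeta_{n+1}-D_zP(h,\zeta_n)\,\partial_h\zeta_n=\partial_hP(h,\zeta_n).$$
The derivative of the pseudo-orbit satisfies the same equation up to $O(e^{-cM})$. By hyperbolicity, the operator on the left has an inverse on bounded sequences whose norm is bounded independently of $M$. The two derivatives thus also differ by $O(e^{-cM})$. Consequently $D=\Delta+O(Me^{-cM})$ in $C^1$, which proves (ii) for large $M$.

The orbit spends all but a bounded time in the region where $F>1/2$, which proves (iii). For (i), insert $4M$ copies of $e_+$ into one sojourn of the pseudo-orbit near $e_+$. Its shadowing orbit is homoclinic to $\zeta$. It is transverse because it lies in a uniformly hyperbolic set. ∎

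### Step 4: the second unstable direction

The $4M$th iterate of the map (13) again has the form (13). Its limit as $d\to\infty$ has a normally hyperbolic arc of fixed points $(h,\zeta_0(h))$. Restrict this arc to a short interval around $h_*$ on which $D'>0$.

By Fenichel's theorem, the arc persists for large $d$ as a $C^1$-close graph over $h$. On that graph the iterate is
$$h\mapsto h+\epsilon D_d(h),\qquad D_d\to D\ \text{ in }C^1.$$
Since $\epsilon>0$, this map has a repelling fixed point $h_d\to h_*$, and its inverse contracts the whole arc to that point. We obtain a hyperbolic fixed point with two unstable directions and one stable direction.

Its unstable manifold contains the local unstable manifold of the whole arc. Its local stable manifold is the stable fibre through it. Both have a size independent of $d$. After a fixed number of iterations, they converge in $C^1$ to prescribed compact pieces of
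$$\bigcup_h\{h\}\times W^u(\zeta_0(h))\qquad\text{and}\qquad\{h_*\}\times W^s(\zeta_0(h_*)),$$
respectively. By Lemma 2(i), this surface and this curve meet transversally in $\mathbb R^3$ at a point other than the fixed point. The intersection persists for large $d$. By Lemma 2(iii), the integral of $F_d$ along the perturbed periodic orbit is also positive. Fix such a $d$.

The Smale–Birkhoff theorem [17,18] now gives, for every sufficiently high iterate $\mathcal P$, a hyperbolic horseshoe $\Lambda_0\sqcup\Lambda_1$ with the same unstable dimension as the fixed point. During one application of $\mathcal P$, points of $\Lambda_0$ stay near the periodic orbit. Points of $\Lambda_1$ make one homoclinic excursion in the middle of that time interval.

As the iterate increases, the horseshoe shrinks to the fixed point. The fraction of time spent outside any given neighbourhood of the periodic orbit tends to zero. Hence $\int F_d\,d\tau>0$ during each application of $\mathcal P$, and eq. (11) gives eq. (9). This proves Proposition 1. ∎

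## Dynamics of the system with weak damping

We now prove Theorem 1, with the resonance and $\Lambda$ fixed. Note that eq. (3) implies $R\ge3/\alpha_*$.

### Upper bound

Let $E=\sum_j(v_j^2/2+x_j^4/4)$. Equation (4) gives
$$\dot E=-\tfrac43\alpha E+\sum_jv_jf_j\le-\tfrac43\alpha E+CE^{3/4}.$$
Thus $\frac d{dt}E^{1/4}\le-\frac\alpha3E^{1/4}+C$. Comparison with eq. (3) proves (a).

### Itineraries and growth

Let $U_0,U_1$ be closed $\rho$-neighbourhoods of $\Lambda_0,\Lambda_1$ in the section. Call the part of a trajectory corresponding to one application of $\mathcal P$ a *block*, and write $\Gamma=\dot W+\alpha W/3$.

By eqs. (7) and (9) and compactness, there is $\gamma>0$ with the following property. If $\rho$ and $\varrho$ are small, a block of the full system starting in $U_0\cup U_1$ has duration in $[1/C,C]$. On that block, $\Gamma$ is bounded and its mean is at least $\gamma$.

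Given $\mathbf s$, choose an orbit $\bar z_n=\mathcal P^n(\bar z_0)\in\Lambda_{\mathbf s_n}$. For any sequence $\xi=(\xi_n)_{n\ge0}$ with $|\xi_n|\le\rho$, define a broken trajectory of eq. (7) as follows. Start at $t_0$ with
$$Z=\bar z_0+\xi_0,\qquad W=\gamma R(t_0),\qquad\Theta=0.$$
At the end of block $n$, reset $Z$ to $\bar z_{n+1}+\xi_{n+1}$, leaving $t$, $W$ and $\Theta$ unchanged.

Suppose that $W\ge\gamma R(t_0)/4$ up to time $t$. Then $\varrho=O(\alpha_*)$ up to that time. Summing over blocks gives $\int_{t'}^t(\Gamma-\gamma)\ge-C$ for all $t'\in[t_0,t]$. Moreover,
$$W(t)-\gamma R(t)=\int_{t_0}^t\exp\Big(-\frac13\int_{t'}^t\alpha\Big)\,\big(\Gamma(t')-\gamma\big)\,dt'.$$
The weight is nondecreasing in $t'$ and equals one at $t'=t$. By the second mean value theorem, the right-hand side is at least $-C$. Since $\Gamma$ is bounded above, for small $\alpha_*$ we get
$$\gamma R/2\le W\le CR.\tag{16}$$
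This improves the assumed lower bound. The broken trajectory therefore exists for all time and satisfies eq. (16).

Before the reset, block $n$ ends at
$$\bar z_{n+1}+D\mathcal P(\bar z_n)\xi_n+\chi_n(\xi),\qquad|\chi_n|\le C(\rho^2+\alpha_*).$$
The error $\chi_n$ depends continuously on $\xi_0,\dots,\xi_n$ only. Let $\Pi^s,\Pi^u$ be the projections of the hyperbolic splitting, and define
$$(\mathcal T\xi)_n=\sum_{0\le i<n}D\mathcal P^{\,n-i-1}(\bar z_{i+1})\Pi^s\chi_i(\xi)-\sum_{i\ge n}D\mathcal P^{\,n-i-1}(\bar z_{i+1})\Pi^u\chi_i(\xi).$$
Both kernels decay exponentially in $|n-i|$. For small $\rho$ and $\alpha_*\le\rho^2$, the map $\mathcal T$ therefore preserves the set $\{\sup_n|\xi_n|\le\rho\}$ and is continuous in the product topology. This set is convex and compact in that topology, so the Schauder–Tychonoff theorem gives a fixed point.

At a fixed point, $\xi_{n+1}=D\mathcal P(\bar z_n)\xi_n+\chi_n$. All resets vanish, and we have a true solution with itinerary $\mathbf s$.

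Different itineraries require different initial values of $Z$. These give different initial values of $(x,\dot x)$, because $U_0\cup U_1$ is small and the initial $W,\Theta$ are fixed. This proves (b). Since each $a_j$ is comparable to $W$, eq. (16) proves (c).

### Lyapunov exponents

Up to coefficients of size $O(\alpha_*)$, the variational equation of eq. (7) is
$$\dot\xi_Z=D\mathcal F(Z)\xi_Z,\qquad\dot\xi_W=Dg_1\,\xi_Z,\qquad\dot\xi_\Theta=\xi_W.\tag{17}$$
Consider eq. (17) over the compact set swept out by $\Lambda$ under the averaged flow. It has two complementary continuous invariant bundles.

- The first is the unstable bundle of the averaged flow, lifted by $\xi_W=\int_{-\infty}^0Dg_1\,\xi_Z\,dt$ and $\xi_\Theta=\int_{-\infty}^0\xi_W\,dt$. It has dimension $N-1$ and expands exponentially.
- The second consists of vectors whose $Z$-component lies in the sum of the stable and flow directions, with $\xi_W,\xi_\Theta$ arbitrary. These grow at most as $C(1+t^2)$.

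Denote the two components by $\xi^u$ and $\xi^c$. For some $T$, the time-$T$ map of eq. (17) sends the cone $|\xi^c|\le|\xi^u|$ into $|\xi^c|\le|\xi^u|/2$ and multiplies $|\xi^u|$ by at least four. Extend the splitting continuously to a neighbourhood.

Now decrease $\rho$ and $\alpha_*$ if necessary. On every time interval of length $T$, the variable $Z$ of our solution is then uniformly close to an averaged trajectory through $\Lambda$. Its time-$T$ variational map therefore preserves the cone and multiplies $|\xi^u|$ by at least two.

The cone contains an $(N-1)$-dimensional subspace, and all vectors in it grow at a rate of at least $\lambda=(\ln2)/T$. Finally, the differential of $(x,\dot x)\mapsto(Z,W,\Theta)$ is uniformly bounded for large $W$. The same growth thus holds in the original variables, which proves (d). ∎

## Dynamics of the system with fixed damping

We return to the parameters of eq. (1).

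**Corollary 1.** *Fix $N\ge3$, $\delta>0$ and $\omega_0^2$. Suppose either that $\alpha>0$ is fixed and $\sigma$ is sufficiently large, or that $\sigma>0$ is fixed and $\alpha>0$ is a sufficiently small constant. Then eq. (1) has a compact invariant set of positive topological entropy. Every ergodic measure on it has at least $N-1$ Lyapunov exponents not smaller than $\lambda\sqrt\sigma$.*

*Proof.* In both cases the rescaled equation (2) satisfies the hypotheses of Theorem 1, and $R$ is bounded. By eq. (16), the samples of all the solutions $x^{\mathbf s}$ lie in the compact set defined by $Z\in U_0\cup U_1$, $\Theta\in\mathbb R/2\pi\mathbb Z$ and $\gamma R(t_0)/2\le W\le C\sup R$.

Let $X$ be the maximal invariant subset of this set under the block map. Every one-sided itinerary occurs, so by compactness the itinerary map sends $X$ continuously onto the full two-sided shift. The block map thus has entropy at least $\ln2$.

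Block durations are bounded above and below, and the map from the suspension of $X$ to the original phase space is finite-to-one. The flow therefore has positive entropy on the image. The cone argument applies to every trajectory through $X$. Undoing the time scaling multiplies the exponents by $\sqrt\sigma$. ∎

## Damping coefficient proportional to time ($\alpha(t)=ct$)

Increasing damping has the opposite effect.

**Proposition 2.** *If $\alpha=ct$ with $c>0$, every solution of eq. (1) is bounded and has no positive Lyapunov exponent.*

*Proof.* After scaling, the equation is $\ddot x+\alpha\dot x+x^3=\mathsf Bx$, with a constant matrix $\mathsf B$, componentwise cubes, and $\alpha$ still proportional to $t$. Solutions are global by the energy estimate above. For large $t$, put
$$V=\tfrac12|\dot x|^2+\tfrac12|x|^2+\alpha^{-1}x\cdot\dot x+\tfrac14\sum_jx_j^4.$$
Direct differentiation gives
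$$\dot V=-(\alpha-\alpha^{-1})|\dot x|^2+\dot x\cdot\mathsf Bx-\dot\alpha\alpha^{-2}x\cdot\dot x+\alpha^{-1}\Big(x\cdot\mathsf Bx-\sum_jx_j^4\Big).$$
By Young's inequality, $\dot V\le\alpha^{-1}(C-V)$ for large $t$. Hence the solution is bounded.

The variational equation then has the form $\ddot\xi+\alpha\dot\xi=\mathsf B(t)\xi$ with bounded $\mathsf B(t)$. The same calculation without the quartic term gives $\dot V\le CV/t$. Perturbations therefore grow at most polynomially. ∎

## Damping coefficient inversely proportional to time ($\alpha(t)=c/t$)

In this case no restriction on the coupling strength remains.

**Corollary 2.** *Let $N\ge3$ and $\alpha=c/t$, with arbitrary $c,\sigma,\delta>0$ and arbitrary real $\omega_0^2$. Every solution of eq. (1) has amplitudes $O(t)$. Every binary sequence is the itinerary, from some fixed time on, of a solution for which all $N$ amplitudes are bounded above and below by positive multiples of $t$. Each of these solutions has at least $N-1$ Lyapunov exponents not smaller than $\lambda\sqrt\sigma$.*

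*Proof.* The scaling leading to eq. (2) preserves the law $c/t$. The hypotheses of Theorem 1 hold for large $t_0$, and eq. (3) gives $R\sim3t/(3+c)$. The solutions extend back to any positive initial time, because $|\dot E|\le C(1+E)$ on compact subintervals of $(0,\infty)$. ∎

Corollary 2 covers the parameters used in [8] for $\alpha=1/t$, as well as all positive couplings below the value $0.056$ reported there. No solution diverges in finite time, and the bound $O(t^4)$ on the energy is sharp. On the hyperchaotic solutions, the frequencies $\Omega_j$ are also of order $t$, while the resonant phase differences keep moving chaotically.

Theorem 1 applies equally to $\alpha=ct^{-p}$ for every $p>0$. Equation (3) then shows that the sharp order of the amplitude is $t^{\min(p,1)}$.

## Conclusion

We have proved that the unidirectional Duffing ring has hyperchaotic solutions with at least $N-1$ positive Lyapunov exponents for every $N\ge3$. With fixed damping and strong coupling, they form a compact set of positive entropy. With damping proportional to time, positive exponents are impossible. With damping inversely proportional to time, hyperchaos is permanent on a continuum of solutions at every positive coupling, and these solutions grow at the maximal order.

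The result has two limits. The constants $\alpha_*$ and $\lambda$ come from a high-order resonance and are not made explicit, so Corollary 1 does not settle the particular case $\alpha=0.4$, $\sigma=3.25$ simulated in [8]. Also, the solutions we construct are unstable, and we do not claim that they attract a set of positive measure. Whether typical solutions with $\alpha=1/t$ remain hyperchaotic is still open.

## References

[1] I. Kovacic and M. J. Brennan (eds.), *The Duffing Equation* (Wiley, 2011).

[2] O. E. Rössler, *Phys. Lett. A* **71** (1979) 155.

[3] P. Perlikowski, S. Yanchuk, M. Wolfrum, A. Stefanski, P. Mosiolek and T. Kapitaniak, *Chaos* **20** (2010) 013111.

[4] S. Yanchuk, P. Perlikowski, M. Wolfrum, A. Stefanski and T. Kapitaniak, arXiv:1011.4786.

[5] L. Borkowski, P. Perlikowski, T. Kapitaniak and A. Stefanski, *Phys. Rev. E* **91** (2015) 062906.

[6] S. L. Kingston, T. Kapitaniak and S. K. Dana, arXiv:2209.05196.

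[7] A. Giraldo, S. Ruschel and B. Yousefzadeh, arXiv:2605.18997.

[8] J. J. Barba-Franco, A. Gallegos, R. Jaimes-Reátegui, S. A. Gerasimova and A. N. Pisarchik, *EPL* **134** (2021) 30005; arXiv:2103.01297.

[9] D. Wilczak, S. Serrano and R. Barrio, *SIAM J. Appl. Dyn. Syst.* **15** (2016) 356.

[10] B. V. Chirikov, *Phys. Rep.* **52** (1979) 263.

[11] O. A. Sultanov, arXiv:2103.15882; arXiv:2607.22464.

[12] P. Baldi, F. Giuliani, M. Guardia and E. Haus, arXiv:2303.00688.

[13] V. Gelfreich and D. Turaev, *Commun. Math. Phys.* **283** (2008) 769.

[14] D. Turaev, C. Warner and S. Zelik, arXiv:1212.1932.

[15] *NIST Digital Library of Mathematical Functions*, §§22.2 and 22.11.

[16] N. Fenichel, *Indiana Univ. Math. J.* **21** (1971) 193; *J. Differ. Equ.* **31** (1979) 53. For maps, see also M. W. Hirsch, C. C. Pugh and M. Shub, *Invariant Manifolds* (Springer, 1977).

[17] J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields* (Springer, 1983).

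[18] K. Palmer, *Shadowing in Dynamical Systems* (Kluwer, 2000).
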